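\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Si}{\mathfrak{S}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\Spec}{\mathrm{Spec}\,}

\title{Cohomological finite generation in group extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the affine algebraic group schemes $G$ in characteristic $p$
such that finite generation of cohomology passes from the kernel to the
total group in every extension with quotient $G$. They are those with
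diagonalizable identity component. So the finite generation theorem of Evens
has a relative form, and those of Friedlander--Suslin and
Touz\'e--van der Kallen do not. The proof gives Hochschild--Serre spectral
sequences with finitely generated pages which never stop, and shows that
there is no Evens norm for the quotient $\alpha_p$.
\end{abstract}

\maketitle
\sloppy

Fix an algebraically closed field $k$ of characteristic $p>0$. All group
schemes in this article are affine and of finite type over $k$, cohomology
means rational cohomology, and a $G$-algebra is a finitely generated
commutative $k$-algebra with a rational action of $G$ by automorphisms.
Evens \cite{Evens} proved that $H^*(G,A)$ is finitely generated for all
$G$-algebras $A$ if $G$ is a finite group. For finite group schemes the same
follows from the work of Friedlander and Suslin \cite{FS}. Touz\'e and
van der Kallen \cite{TvdK} finally proved it for all geometrically reductive
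$G$, that is, whenever $G^0_{\mathrm{red}}$ is reductive.

The first proof is of a different nature from the other two. Evens climbs a
series of subgroups, and at each step his norm map lifts enough classes from
the smaller group to stop a spectral sequence. For group schemes, the
spectral sequences are stopped by universal classes in the cohomology of
$GL_n$, namely the classes $e_r$ of \cite{FS} and the classes $c[d]$ of
\cite{Touze}. One may ask whether these classes only stand in for a norm map
which has yet to be found. A norm would give a relative theorem, valid for
extensions with an arbitrary kernel. Our main result determines when such a
relative theorem holds.

\begin{Theorem}\label{thm-main}
For a group scheme $G$ the following are equivalent.
\begin{enumerate}
\item Let $1\to N\to\Gamma\to G\to 1$ be any extension of group schemes and
let $A$ be any $\Gamma$-algebra. If $H^*(N,A)$ is a finitely generated
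algebra, then so is $H^*(\Gamma,A)$.
\item The identity component $G^0$ is diagonalizable.
\end{enumerate}
\end{Theorem}

The implication $(2)\Rightarrow(1)$ is an adaptation of the argument of
Evens. The new part is the converse. It holds already for direct products
with one fixed smooth connected group $N$, and it persists if one assumes
finiteness for all coefficient modules. By an $(A,N)$-module we mean an
$A$-module with a compatible rational action of $N$.

\begin{Theorem}\label{thm-example}
Let $N$ be a Borel subgroup of $PGL_2\times SL_2$. Let $G$ be a group scheme
such that $G^0$ is not diagonalizable, for instance $SL_2$ or $\alpha_p$.
There is an $(N\times G)$-algebra $A$ with the following properties.
\begin{enumerate}
\item The algebra $H^*(N,A)$ is finitely generated, and $H^*(N,M)$ is a
finite module over it for every finitely generated $(A,N)$-module $M$.
\item The algebra $H^*(N\times G,A)$ is not finitely generated, even modulo
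its nilradical.
\end{enumerate}
\end{Theorem}

We say that a spectral sequence \emph{stops} if $E_r=E_\infty$ for some
finite $r$.

\begin{Corollary}\label{cor-main}
Let $N$, $G$ and $A$ be as in theorem \ref{thm-example}.
\begin{enumerate}
\item If $G$ is geometrically reductive, all the pages $E_r$,
$2\le r<\infty$, of the spectral sequence
$H^*(G,H^*(N,A))\Rightarrow H^*(N\times G,A)$ are finitely generated
algebras, but it does not stop.
\item If $G$ is finite, $H^*(N,A)$ is not integral over the image of
$H^*(N\times G,A)$. In particular, for $G=\alpha_p$ there is a class of even
degree in $H^*(N,A)$ no positive power of which extends to $N\times\alpha_p$.
So there is no analogue of the Evens norm for this inclusion of index $p$.
\end{enumerate}
\end{Corollary}

Our construction was suggested by Totaro's examples \cite{Totaro} of curves
with torsion normal bundle no multiple of which moves. There, as here, a
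section defined along a divisor does not extend, however often one raises it
to the $p$-th power. We do not use his surfaces. We obtain the same effect by
a gluing along two finite equivalence relations which together generate an
infinite one, a device familiar from examples of Holmann and Koll\'ar
\cite{Kollar}. The two relations come from a pair of polynomials without a
common composite, as in \cite{BWZ}. For positive results on the cohomology of
stacks beyond \cite{TvdK}, see \cite{Lau}.

The main open problem in this subject is the conjecture of Etingof and Ostrik
\cite{EO} that finite dimensional Hopf algebras, and more generally finite
tensor categories, have finitely generated cohomology. We do not settle it,
nor the question of whether this property is stable under extensions of such
objects, compare \cite{NP}. Indeed our kernel $N$ is not finite. What theorem
\ref{thm-example} shows is that noetherianity of the cohomology of the kernel
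is not enough to stop the spectral sequence of an extension, even when the
tensor product is symmetric.

The article is organized as follows. In section \ref{sec-reduction} we
recall two criteria for finite generation, derive corollary \ref{cor-main},
and reduce theorem \ref{thm-example} to a statement about $\alpha_p$, theorem
\ref{thm-alpha}. Section \ref{sec-norm} proves the implication
$(2)\Rightarrow(1)$ of theorem \ref{thm-main}.

In section \ref{sec-building} we build the algebra. We first make a graded
algebra $D$, acted on by a Borel subgroup $B$ of $SL_2$ and containing an
invariant $x$. The algebra $D^B$ is not finitely generated, but an additional
invariant appears modulo $x$. We then enlarge $D$ so as to convert its
grading into the cohomological degree. The element $x^p$ becomes a class of
degree two, which is nonzero on $N\times\alpha_p$ and zero on $N$. So the
cohomology of the first group sees $D$, and that of the second sees only
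$D/x^pD$. The two computations are carried out in section \ref{sec-proof}.

\tableofcontents

\section{Reduction to the group $\alpha_p$}\label{sec-reduction}

\subsection{Recollections}
We write $H^\ev$ for cohomology in even degrees. A finitely generated graded
commutative algebra is a finite module over its even part, and this even part
is a finitely generated commutative algebra. We use the finite generation
theorem in the following form.

\begin{Theorem}[{\cite[Theorems 1.2 and 1.5]{TvdK}}]\label{thm-TvdK}
Let $G$ be geometrically reductive, let $C$ be a $G$-algebra and let $M$ be a
finitely generated $(C,G)$-module. Then $H^*(G,C)$ is a finitely generated
algebra and $H^*(G,M)$ is a finite module over it.
\end{Theorem}

The next lemma collects two standard consequences, see \cite{Evens,FS,TvdK}.

\begin{Lemma}\label{lm-criteria}
Let $1\to N\to\Gamma\to G\to1$ be an extension and let $A$ be a
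$\Gamma$-algebra such that $H^*(N,A)$ is finitely generated. Consider the
Hochschild--Serre spectral sequence
$$E_2^{ij}=H^i(G,H^j(N,A))\Rightarrow H^{i+j}(\Gamma,A)\;.$$
\begin{enumerate}
\item If $G$ is geometrically reductive, every page $E_r$, $2\le r<\infty$,
is a finitely generated algebra. If moreover the spectral sequence stops,
then $H^*(\Gamma,A)$ is finitely generated.
\item If $G$ is finite and $H^*(N,A)$ is integral over the image of
$H^*(\Gamma,A)$, then $H^*(\Gamma,A)$ is finitely generated.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Theorem \ref{thm-TvdK}, applied with $C=H^\ev(N,A)$, shows that $E_2$ is
finitely generated. If $E_r$ is finitely generated, it is a finite module
over a subalgebra generated by finitely many $p$-th powers of bihomogeneous
elements of even total degree. These powers are cycles, so $E_{r+1}$ is a
finite module over the same algebra. If the spectral sequence stops, then
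$E_\infty$ is finitely generated. The filtration of $H^*(\Gamma,A)$ is finite
in each degree, so lifts of bihomogeneous generators of $E_\infty$ generate
$H^*(\Gamma,A)$.

(2) There is a finitely generated graded subalgebra
$P\subset H^\ev(\Gamma,A)$ over which $H^*(N,A)$ is a finite module. The
action of $G$ on this module is $P$-linear. By theorem \ref{thm-TvdK}, $E_2$
is a finite module over the finitely generated algebra
$H^\ev(G,k)\otimes P$. This algebra maps to $H^*(\Gamma,A)$ and acts on the
spectral sequence through permanent cycles. Hence $E_\infty$, and then
$H^*(\Gamma,A)$, are finite modules over it \cite[Lemma 1.6]{FS}.
\end{proof}

We also need Shapiro's lemma. Let $K\subset\Gamma$ be a closed subgroup
scheme such that $\Gamma/K$ is affine, and let
$\mathfrak{m}\subset k[\Gamma/K]$ be the ideal of the base point. Induction
from $K$ to $\Gamma$ is exact \cite[I.5.13]{Jantzen}. By descent along
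$\Gamma\to\Gamma/K$, every $(k[\Gamma/K],\Gamma)$-module $M$ is induced from
the $K$-module $M/\mathfrak{m}M$. So by \cite[I.4.6]{Jantzen}, restriction to
$K$ followed by reduction modulo $\mathfrak{m}$ is an isomorphism
\begin{equation}\label{eq-shapiro}
H^*(\Gamma,M)\xrightarrow{\ \simeq\ }H^*(K,M/\mathfrak{m}M)\;.
\end{equation}
By this description it is compatible with cup products.

\subsection{Proof of theorem \ref{thm-example} assuming theorem
\ref{thm-alpha}}
Here is the precise statement for $\alpha_p$.

\begin{Theorem}\label{thm-alpha}
Let $N$ be a Borel subgroup of $PGL_2\times SL_2$. There are an
$(N\times\alpha_p)$-algebra $A$, which is a domain, and classes
$\eta\in H^2(N,A)$, $\theta\in H^{12}(N,A)$ with the following properties.
\begin{enumerate}
\item Let $C$ be a finitely generated commutative $k$-algebra with trivial
action, and let $M$ be a finitely generated $(C\otimes A,N)$-module. Then
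$H^*(N,M)$ is a finite module over $C[\eta,\theta]$.
\item The quotient of $H^*(N\times\alpha_p,A)$ by its nilradical is not
finitely generated.
\end{enumerate}
\end{Theorem}

\begin{proof}[Proof of theorem \ref{thm-example}]
Since $G^0$ is not diagonalizable, it contains a copy of $\alpha_p$
\cite[IV, \S3, 3.7]{DG}. Let $A$ be the algebra of theorem \ref{thm-alpha}.
Let $\alpha_p$ act on $k[G]$ by right translations and put
$$Z=k[G]^{\alpha_p}=k[G/\alpha_p]\;,\qquad A'=(k[G]\otimes A)^{\alpha_p}\;.$$
These algebras contain all $p$-th powers of elements of $k[G]$ and of
$k[G]\otimes A$ respectively, so they are finitely generated. The group
$N\times G$ acts on $A'$, with $G$ acting by left translations. By
\eqref{eq-shapiro} we have
$H^*(N\times G,A')\simeq H^*(N\times\alpha_p,A)$. Thus $A'$ has property (2).

Induction from $\alpha_p$ to $G$ is exact. Applying it to the Hochschild
complex of $N$ with coefficients in $A$ gives
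$$H^*(N,A')=(k[G]\otimes H^*(N,A))^{\alpha_p}\;.$$
As $\alpha_p$ acts through a derivation, this algebra contains $Z$, $\eta^p$
and $\theta^p$. Now let $M$ be a finitely generated $(A',N)$-module. The map
$G\to G/\alpha_p$ is an $\alpha_p$-torsor. So $k[G]$ is finite and faithfully
flat over $Z$, and $k[G]\otimes_ZA'=k[G]\otimes A$. We get an injection of
$Z[\eta^p,\theta^p]$-modules
$$H^*(N,M)\hookrightarrow k[G]\otimes_ZH^*(N,M)=H^*(N,k[G]\otimes_ZM)\;.$$
By theorem \ref{thm-alpha}(1) with $C=k[G]$, the right hand side is finite
over $k[G][\eta,\theta]$, hence over the noetherian ring
$Z[\eta^p,\theta^p]$. So $H^*(N,M)$ is finite over this ring. This applies in
particular to $M=A'$, and property (1) follows.
\end{proof}

Theorem \ref{thm-example} gives the implication $(1)\Rightarrow(2)$ of
theorem \ref{thm-main}. Together with lemma \ref{lm-criteria} it also gives
corollary \ref{cor-main}.

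\section{Norms for \'etale quotients}\label{sec-norm}

In this section $1\to N\to\Gamma\to G\to1$ is an arbitrary extension and $A$
is a $\Gamma$-algebra. We first check that the construction of Evens
\cite{EvensNorm} applies when the kernel is a group scheme.

\begin{Lemma}\label{lm-norm}
Suppose that $G$ is a finite constant group. For every $z\in H^{2m}(N,A)$,
the product $\prod_{g\in G}g\cdot z$ is the restriction of a class
$\Nm(z)\in H^*(\Gamma,A)$.
\end{Lemma}

\begin{proof}
Let $n=|G|$. Choose $\gamma_1,\dots,\gamma_n\in\Gamma(k)$ such that $\Gamma$
is the disjoint union of the schemes $\gamma_iN$. The equations
$\gamma\gamma_i=\gamma_{\sigma(i)}\nu_i$ define a homomorphism of group
schemes $\Gamma\to\Si_n\ltimes N^n$,
$\gamma\mapsto\sigma\cdot(\nu_1,\dots,\nu_n)$. So if $L$ is a complex of
$N$-modules, then $L^{\otimes n}$ is a complex of $\Gamma$-modules, with
$\Si_n$ acting according to the Koszul sign rule. Since $A$ is commutative,
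the map
$$\mu:A^{\otimes n}\to A\;,\qquad
a_1\otimes\dots\otimes a_n\mapsto\prod_i\gamma_i\cdot a_i$$
is $\Gamma$-equivariant.

Let $A\to J$ be an injective coresolution of $N$-modules, and represent $z$
by an invariant cocycle $j\in J^{2m}$. Since $j$ has even degree,
$j^{\otimes n}$ is a $\Gamma$-invariant cocycle of $J^{\otimes n}$. By the
K\"unneth formula, $J^{\otimes n}$ is a coresolution of $A^{\otimes n}$. So
$j^{\otimes n}$ defines a class in $H^{2mn}(\Gamma,A^{\otimes n})$, and we
let $\Nm(z)$ be its image under $\mu$. The subgroup $N$ preserves each
factor of $J^{\otimes n}$, and it acts on the $i$-th one through
$\nu\mapsto\gamma_i^{-1}\nu\gamma_i$. Hence $\Nm(z)$ restricts to the cup
product of the classes $\gamma_i\cdot z$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm-main}, $(2)\Rightarrow(1)$]
Suppose that $H^*(N,A)$ is finitely generated, and let $\Gamma'$ be the
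preimage of $G^0$ in $\Gamma$. Since $G^0$ is linearly reductive,
$H^*(\Gamma',A)=H^*(N,A)^{G^0}$, and this algebra is finitely generated. So
we may replace $N$ by $\Gamma'$ and assume that $G$ is a finite constant
group.

Put $H=H^\ev(N,A)$, and let $H_+$ be its ideal of elements of positive
degree. Let $I\subset H$ be the ideal generated by the products
$\prod_gg\cdot z$, for $z\in H_+$ homogeneous. Let $\mathfrak{p}$ be a
homogeneous prime of $H$ which does not contain $H_+$. By homogeneous prime
avoidance, some homogeneous $z\in H_+$ lies in none of the primes
$g\cdot\mathfrak{p}$. Then $\prod_gg\cdot z\notin\mathfrak{p}$, so
$I\not\subset\mathfrak{p}$. This shows that $I$ contains a power of $H_+$.

Choose $z_1,\dots,z_r$ such that the restrictions of the $\Nm(z_i)$ generate
$I$. The quotient $H/I$ is finite over $H^0(N,A)=A^N$, which by Noether's
theorem is finite over $A^\Gamma$. By induction on the degree, $H$ is finite
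over the image of $A^\Gamma[\Nm(z_1),\dots,\Nm(z_r)]$, and then so is
$H^*(N,A)$. We conclude by lemma \ref{lm-criteria}(2).
\end{proof}

\section{Building the algebra}\label{sec-building}

From now on $N=(\Ga\rtimes\Gm)\times B$, where $B$ is the group of upper
triangular matrices in $SL_2$. The first factor is the group of affine
transformations of the line, which is a Borel subgroup of $PGL_2$.

\subsection{Two subalgebras with a small intersection}
Let $R=k[x,y,z]$, with the three variables in degree $1$. We put
$$f_1=z(z-x)\;,\qquad f_2=z^2(z-x)\;,\qquad S_i=k[x,f_i]+yR\quad(i=1,2)\;.$$
The $S_i$ are graded subalgebras of $R$. We record the identity
\begin{equation}\label{eq-identity}
f_2^2-f_1^3=x\,f_1f_2\;.
\end{equation}

\begin{Lemma}\label{lm-intersection}
The algebra $E=S_1\cap S_2$ equals $k[x]+yR$. For every $e\ge1$, the algebra
$\bigoplus_{n\ge0}E_{en}$ is not finitely generated.
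\end{Lemma}

\begin{proof}
For the first claim we must show that a homogeneous element $h$ of
$k[x,f_1]\cap k[x,f_2]$ lies in $k[x]$, that is, that $h(1,z)$ is constant.
We compare orders of vanishing, as in \cite{BWZ}. Write
$$h(1,z)-h(1,0)=P\bigl(z(z-1)\bigr)=Q\bigl(z^2(z-1)\bigr)\;,$$
and suppose that this polynomial is nonzero. Then $P$ and $Q$ vanish at $0$
to finite orders $m,n\ge1$. The order at $z=0$ gives $m=2n$, and the order at
$z=1$ gives $m=n$. This is a contradiction.

The image of $\bigoplus_nE_{en}$ in $R/(x,y^2)$ is the direct sum of $k$ and
of the square zero ideal with basis $yz^{en-1}$, $n\ge1$. This image is not
finitely generated, which gives the second claim.
\end{proof}

\subsection{Gluing along the projective line}
Let $O=k[SL_2]=k[a,b,c,d]/(ad-bc-1)$, with $B$ acting by right translations.
The diagonal torus fixes $ad$ and $bc$. The unipotent element $u_\tau$ with
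upper right entry $\tau\in k$ fixes $a$ and $c$, and sends $b$ to $b+\tau a$
and $d$ to $d+\tau c$. The ideals $aO$ and $cO$ are $B$-stable and comaximal.
They define two distinct points of $SL_2/B=\PP^1$.

\begin{Lemma}\label{lm-P1}
Let $L$ be an $(O,B)$-module, and let $\mathcal{L}$ be the quasi-coherent
sheaf on $\PP^1$ to which it descends. Then
$H^*(B,L)=H^*(\PP^1,\mathcal{L})$, and in particular $H^i(B,L)=0$ for $i>1$.

Suppose moreover that $L$ is a finitely generated $(P\otimes O,B)$-module,
where $P$ is a finitely generated commutative algebra with trivial action.
Then $H^*(B,L)$ is a finite $P$-module.
\end{Lemma}

\begin{proof}
Consider the exact sequence
$$0\to L\to L[a^{-1}]\oplus L[c^{-1}]\to L[(ac)^{-1}]\to0\;.$$
The $B$-torsor $SL_2\to\PP^1$ is trivial over each of the three affine open
sets $W$ which appear here. So the corresponding localization of $L$ is the
acyclic $B$-module $\mathcal{L}(W)\otimes k[B]$. Taking invariants gives the
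\v{C}ech complex of $\mathcal{L}$. Under the last hypothesis, $L$ descends to
a coherent sheaf on $\PP^1_P$, whose cohomology is finite over $P$ by Serre's
theorem.
\end{proof}

\begin{Definition}\label{def-D}
We let $D\subset O\otimes R$ be the subalgebra of elements whose reduction
modulo $a$ lies in $(O/aO)\otimes S_1$ and whose reduction modulo $c$ lies in
$(O/cO)\otimes S_2$. It is graded, with $O$ in degree zero, and it is stable
under $B$, which acts trivially on $R$.
\end{Definition}

Note that $D$ contains $O$, $x$, $y$ and the ideal $ac\,(O\otimes R)$.

\begin{Lemma}\label{lm-D}
Put $\zeta=ad\,f_2^2-bc\,f_1^3$ and $\pi=ac\,f_1f_2$.
\begin{enumerate}
\item The elements $\zeta$ and $\pi$ lie in $D$, in degrees $6$ and $5$. The
diagonal torus fixes $\zeta$, and $u_\tau\cdot\zeta=\zeta+\tau x\pi$.
\item The algebra $D$ is a finite module over $O[x,y,\zeta]$. In particular
it is finitely generated.
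\item $H^0(B,D)=E$, $H^1(B,D)=R/(S_1+S_2)$, and $H^i(B,D)=0$ for $i>1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Since $ad-bc=1$, the element $\zeta$ is congruent to $f_1^3$ modulo $a$
and to $f_2^2$ modulo $c$. So $\zeta\in D$. By \eqref{eq-identity},
$$\zeta=f_1^3+ad\,x\,f_1f_2\;,$$
and the action of $B$ is read off from this formula.

(2) The same formula shows that $\zeta$ is a monic polynomial of degree $6$
in $z$ over $O[x]$. So $O\otimes R$ is finite over the noetherian ring
$O[x,y,\zeta]$, and $D$ is a submodule of it.

(3) By the Chinese remainder theorem we have an exact sequence of
$(O,B)$-modules
$$0\to D\to O\otimes R\to
(O/aO\otimes R/S_1)\oplus(O/cO\otimes R/S_2)\to0\;.$$
By lemma \ref{lm-P1}, each of the $B$-modules $O$, $O/aO$ and $O/cO$ has
cohomology $k$, concentrated in degree zero. So $H^*(B,D)$ is the cohomology
of the two term complex $R\to R/S_1\oplus R/S_2$.
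\end{proof}

\subsection{The action of $N\times\alpha_p$}
Let $w$ be a new variable of degree $-1$. The group $N$ acts on $D[w]$ as
follows. The factor $B$ acts on $D$ and fixes $w$. The torus $\Gm$ acts
through the grading. The group $\Ga=\Spec k[\varepsilon]$ fixes $D$ and acts
on $w$ by the translation $w\mapsto w+\varepsilon$. To distinguish this
grading from the cohomological degree, we call it the \emph{weight}.

\begin{Definition}\label{def-A}
We put $s=xw$ and $A=D[s,w^p]\subset D[w]$.
\end{Definition}

This is a finitely generated domain. It is stable under $N$, because $s$ and
$w^p$ are homogeneous and fixed by $B$, and because $\Ga$ acts by
\begin{equation}\label{eq-action}
s\mapsto s+x\varepsilon\;,\qquad w^p\mapsto w^p+\varepsilon^p\;.
\end{equation}
The elements $1,s,\dots,s^{p-1}$ form a basis of $A$ over $D[w^p]$, so that
$$A=D[w^p][s]/(s^p-x^pw^p)\;.$$
Hence $\partial=\partial/\partial s$ is a well defined $D[w^p]$-linear
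derivation of $A$, and $\partial^p=0$. It commutes with $B$. It commutes with
$\Gm$ since $s$ has weight zero, and with $\Ga$ by \eqref{eq-action}. We let
$\alpha_p$ act through $\partial$. This makes $A$ an
$(N\times\alpha_p)$-algebra.

\section{Proof of theorem \ref{thm-alpha}}\label{sec-proof}

Let $U=\Spec k[\varepsilon]/(\varepsilon^p)$ be the Frobenius kernel of the
subgroup $\Ga\subset N$. It should not be confused with the second factor of
$N\times\alpha_p$. We put
$$N'=(U\rtimes\Gm)\times B\;.$$
Then $N/N'=\Spec k[w^p]$, so \eqref{eq-shapiro} gives multiplicative
isomorphisms
\begin{equation}\label{eq-NN}
H^*(N,M)\simeq H^*(N',M/w^pM)
\end{equation}
for all $(k[w^p],N)$-modules $M$.

We recall the cohomology of $U$. A $U$-module $L$ is a vector space with an
operator $t$ such that $t^p=0$, and $H^*(U,L)$ is the cohomology of the
periodic complex
\begin{equation}\label{eq-periodic}
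L\xrightarrow{\ t\ }L\xrightarrow{\ t^{p-1}\ }L\xrightarrow{\ t\ }L
\xrightarrow{\ t^{p-1}\ }\cdots\;.
\end{equation}
The periodicity is multiplication by a class $v\in H^2(U,k)$ of weight $-p$.
Let $\lambda\in H^1(U,k)$ be the class of $\varepsilon$, which has weight
$-1$. Then $H^*(U,k)=\Lambda(\lambda)\otimes k[v]$ if $p$ is odd, and
$H^*(U,k)=k[\lambda]$ with $v=\lambda^2$ if $p=2$.

\subsubsection*{Step 1: the cohomology of $N\times\alpha_p$}
The algebra $A$ is a free module over $k[\partial]/(\partial^p)$. So
$H^*(\alpha_p,A)$ is $D[w^p]$, concentrated in degree zero. Using
\eqref{eq-NN} and the fact that $U$ acts trivially on $D$, we get
isomorphisms of algebras
\begin{equation}\label{eq-total}
\begin{aligned}
H^*(N\times\alpha_p,A)&\simeq H^*(N,D[w^p])\simeq H^*(N',D)\\
&\simeq\bigl(H^*(U,k)\otimes H^*(B,D)\bigr)^{\Gm}\;.
\end{aligned}
\end{equation}
By lemma \ref{lm-D}(3), $H^1(B,D)$ is a square zero ideal of $H^*(B,D)$, with
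quotient the domain $E$. Hence the quotient of \eqref{eq-total} by its
nilradical is
$$\bigoplus_{n\ge0}v^nE_{pn}\quad\text{if $p$ is odd,}\qquad
\bigoplus_{n\ge0}\lambda^nE_n\quad\text{if $p=2$.}$$
By lemma \ref{lm-intersection} it is not finitely generated. This proves
assertion (2) of theorem \ref{thm-alpha}.

\subsubsection*{Step 2: two invariant classes}
Put $\bar A=A/w^pA=D[s]/(s^p)$, and
$$\mathcal{H}=H^*(U\rtimes\Gm,\bar A)=H^*(U,\bar A)^{\Gm}\;.$$
The inclusion $D\subset\bar A$ induces a map of algebras
$D[v]\to H^*(U,\bar A)$, equivariant for $\Gm\times B$. The elements $x^pv$,
$y^pv$, $\zeta^pv^6$ and $\pi^pv^5$ have weight zero, so they define classes
in $\mathcal{H}$.

\begin{Lemma}\label{lm-classes}
The class $x^pv$ is zero in $\mathcal{H}$. The classes $\bar\eta=y^pv$ and
$\bar\theta=\zeta^pv^6$ are $B$-invariant.
\end{Lemma}

\begin{proof}
By \eqref{eq-action}, $U$ acts on $\bar A$ through $t=x\partial$. By Wilson's
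theorem,
$$t^{p-1}(-x\,s^{p-1})=-(p-1)!\,x^p=x^p\;.$$
So $x^pv$ is a coboundary in the complex \eqref{eq-periodic}.

The class $\bar\eta$ is invariant since $y$ is. By lemma \ref{lm-D}(1), the
diagonal torus of $B$ fixes $\bar\theta$, and
$$u_\tau\cdot\bar\theta=(\zeta^p+\tau^px^p\pi^p)\,v^6
=\bar\theta+\tau^p\,(x^pv)(\pi^pv^5)=\bar\theta\;.$$
So $\bar\theta$ is fixed by $B(k)$. This suffices because $B$ is smooth.
\end{proof}

\subsubsection*{Step 3: finiteness over $U\rtimes\Gm$}
Let $C$ and $M$ be as in theorem \ref{thm-alpha}(1). Put $\bar M=M/w^pM$ and
$\mathcal{M}=H^*(U\rtimes\Gm,\bar M)$.

\begin{Lemma}\label{lm-finite}
The module $\mathcal{M}$ is finite over
$(C\otimes O)[\bar\eta,\bar\theta]$.
\end{Lemma}

\begin{proof}
The module $\bar M$ is finite over $C\otimes D$, and $U$ acts on it by
$(C\otimes D)$-linear maps. The complex \eqref{eq-periodic} shows that each
$H^j(U,\bar M)$ is finite over $C\otimes D$, and that
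$v:H^j(U,\bar M)\to H^{j+2}(U,\bar M)$ is onto for all $j\ge0$. So
$H^*(U,\bar M)$ is finite over $(C\otimes D)[v]$. By lemma \ref{lm-D}(2) it
is therefore finite over
$$P=(C\otimes O)[x^p,y^p,\zeta^p,v]\;.$$
The four displayed generators have weights $p$, $p$, $6p$ and $-p$. So the
weight zero part of $P$ is
$$P_0=(C\otimes O)[x^pv,\;y^pv,\;\zeta^pv^6]\;.$$
Now $\mathcal{M}$ is the weight zero part of $H^*(U,\bar M)$. As $P$ is
noetherian, the $P$-submodule generated by $\mathcal{M}$ is generated by
finitely many elements of $\mathcal{M}$. Taking weight zero parts, we see
that these elements generate $\mathcal{M}$ over $P_0$. Finally $\mathcal{M}$
is an $\mathcal{H}$-module, so $x^pv$ acts on it as zero by lemma
\ref{lm-classes}.
\end{proof}

\subsubsection*{Step 4: finiteness over $N$}
Consider the Hochschild--Serre spectral sequence of the normal subgroup
$U\rtimes\Gm$ of $N'$, with coefficients in $\bar M$. Since $\mathcal{M}$ is
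an $(O,B)$-module, lemma \ref{lm-P1} shows that only its first two columns
can be nonzero. In view of \eqref{eq-NN}, it reduces to an exact sequence
\begin{equation}\label{eq-columns}
0\to H^1(B,\mathcal{M})\to H^*(N,M)\to H^0(B,\mathcal{M})\to0\;.
\end{equation}
This is a sequence of modules over $C\otimes H^\ev(N,A)$, which acts on the
outer terms through the restriction map $H^\ev(N,A)\to\mathcal{H}^B$.

Taking first $C=k$ and $M=A$, we see that $H^*(N,A)\to\mathcal{H}^B$ is onto.
By lemma \ref{lm-classes} we may thus lift $\bar\eta$ and $\bar\theta$ to
classes $\eta\in H^2(N,A)$ and $\theta\in H^{12}(N,A)$.

Now let $C$ and $M$ be arbitrary. By lemmas \ref{lm-classes} and
\ref{lm-finite}, $\mathcal{M}$ is a finitely generated
$(C[\bar\eta,\bar\theta]\otimes O,B)$-module, and $B$ acts trivially on
$C[\bar\eta,\bar\theta]$. By lemma \ref{lm-P1}, the outer terms of
\eqref{eq-columns} are finite over $C[\bar\eta,\bar\theta]$. Hence $H^*(N,M)$
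is finite over $C[\eta,\theta]$. This proves assertion (1) of theorem
\ref{thm-alpha}, and with it theorems \ref{thm-main} and
\ref{thm-example}.\qed

\subsubsection*{A complement: the least possible growth}
If $H^*(N,A)$ is finitely generated and vanishes in large degrees, the
spectral sequence of lemma \ref{lm-criteria} stops. In that case finite
generation does pass to all extensions with geometrically reductive quotient.
Leaving out the variable $y$ in our construction shows that bounded
dimensions in place of eventual vanishing are already not enough.

\begin{Proposition}\label{prop-periodic}
There is an $(N\times\alpha_p)$-algebra $A^\circ$ such that $H^*(N,A^\circ)$
is a finite module over the subalgebra generated by one class of degree $12$,
while $H^*(N\times\alpha_p,A^\circ)$ is not finitely generated.
\end{Proposition}

\begin{proof}
Define $D^\circ$ and $A^\circ$ as in definitions \ref{def-D} and \ref{def-A},
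with $R=k[x,z]$ and $S_i=k[x,f_i]$. Lemma \ref{lm-D} and steps 2 to 4 apply
with $y$ and $\eta$ left out. They show that $H^*(N,A^\circ)$ is finite over
$k[\theta]$.

Formula \eqref{eq-total} also still holds. This time $H^0(B,D^\circ)=k[x]$,
by the proof of lemma \ref{lm-intersection}. So
$H^*(N\times\alpha_p,A^\circ)$ modulo its nilradical is a polynomial ring on
one generator of positive degree. If $H^*(N\times\alpha_p,A^\circ)$ were
finitely generated, it would be a finite module over the subalgebra generated
by a lift of that generator, and its homogeneous components would have
bounded dimension.

However, by lemma \ref{lm-D}(3), the part of weight $m$ of $H^1(B,D^\circ)$
has dimension at least
$$(m+1)-\Bigl(\frac m2+1\Bigr)-\Bigl(\frac m3+1\Bigr)=\frac m6-1\;.$$
Taking $m=pn$ and multiplying by $v^n$, we obtain
$\dim H^{2n+1}(N\times\alpha_p,A^\circ)\ge pn/6-1$ for all $n$.
\end{proof}

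\end{document}
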